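\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,latexsym,indentfirst,geometry}
\def\RB{\mathrm{RB}}
\def\Inv{\mathrm{Inv}}
\def\Lie{\mathrm{Lie}}
\def\ord{\mathop{\mathrm{ord}}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\begin{center}
{\Large
The Freiheitssatz for Lie Rota---Baxter algebras \\ and postLie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the Freiheitssatz for Lie Rota---Baxter algebras of any weight
over a field of characteristic zero. We also show that a Lie Rota---Baxter algebra
with $n$ generators and $m<n$ relations contains a free Rota---Baxter subalgebra
on $n-m$ of these generators. In both theorems the relations are arbitrary,
in particular they need not be homogeneous.
The same results follow for pre-Lie and postLie algebras.
\end{abstract}

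\section{Introduction}

A linear operator $R$ on a Lie algebra is a Rota---Baxter operator (RB-operator)
of weight~$\lambda$ when
\begin{equation}\label{RB}
[Ra,Rb] = R\big([Ra,b] + [a,Rb] + \lambda[a,b]\big)
\end{equation}
for all $a,b$. Since the 1980s, such operators have been studied as solutions of the classical
Yang---Baxter equation and of its modified version~\cite{BelaDrin82,Semenov83}.
The product $a\cdot b=[Ra,b]$ is pre-Lie for $\lambda=0$~\cite{Aguiar00,GolubchikSokolov}.
For $\lambda\neq0$, this product and the bracket $\lambda[\,,]$ form a postLie algebra.
In 2013, V.~Gubarev and P.~Kolesnikov showed that all pre-Lie and postLie algebras
are subalgebras of those obtained in this way~\cite{GubKol2013}.

Linear bases of free Lie RB-algebras were found in~\cite{Gub2016,QiuChen}.
In 2019, V.~Gubarev used RB-algebras and Gr\"{o}bner---Shirshov bases to prove the
Poincar\'{e}---Birkhoff---Witt (PBW) theorem for pre-Lie and postLie algebras~\cite{GubPBW};
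other proofs are due to V.~Dotsenko and P.~Tamaroff~\cite{DotsTam}
and to V.~Dotsenko~\cite{Dots}. One purpose of PBW-pairs, as introduced by
A.A.~Mikhalev and I.P.~Shestakov~\cite{MS}, is to transfer combinatorial theorems
between varieties. Here we prove one of the principal theorems of this kind
for Lie RB-algebras.

In 1930, W.~Magnus proved the Freiheitssatz~\cite{Magnus}: if a generator occurs in the
cyclically reduced relator of a one-relator group, then the other generators
freely generate a free subgroup. In 1962, A.I.~Shirshov obtained its analogue
for Lie algebras~\cite{Shirshov}. The associative case in characteristic zero was settled by
L.~Makar-Limanov in 1985~\cite{ML}. Later the Freiheitssatz was proved for
pre-Lie~\cite{KMU}, Poisson~\cite{MLU-P}, Novikov~\cite{MLU-N}, and brace algebras~\cite{LMZ}.
A version for several relations is due to N.S.~Romanovskii for groups~\cite{Rom}
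and to O.G.~Kharlampovich for Lie algebras~\cite{Khar}.

Throughout, the ground field $\Bbbk$ has characteristic zero, $\lambda\in\Bbbk$ is arbitrary,
and $\RB_\lambda\la X\ra$ is the free Lie RB-algebra of weight~$\lambda$ on a set~$X$.
Ideals and subalgebras are closed under all operators of the signature.
Our main results are the following.

{\bf Theorem 1}.
Let $f\in\RB_\lambda\la X\cup\{y\}\ra$ and $f\notin\RB_\lambda\la X\ra$.
Then the ideal generated by~$f$ has zero intersection with $\RB_\lambda\la X\ra$.

{\bf Theorem 2}.
Let a Lie RB-algebra of weight $\lambda$ be given by $n$ generators and $m<n$ relations.
Then some $n-m$ of these generators freely generate a free Lie RB-subalgebra.

Theorem~1 says that every equation over a free Lie RB-algebra which actually contains
the unknown has a solution in some extension. Theorems~1 and~2 imply the
results of~\cite{Shirshov,KMU,Khar} just mentioned in characteristic zero,
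and their analogues for postLie algebras (\S\ref{sec:pre}).

Shirshov's proof rests on the fact that one Lie polynomial is a Gr\"{o}bner---Shirshov basis
of the ideal it generates. This is not so for RB-algebras. For example, let $\lambda=0$
and impose the relation $R^2y=y$. Then~\eqref{RB} with $a=y$, $b=Ry$ gives $[Ry,y]=0$,
although $[Ry,y]$ does not lie in the ideal generated by the leading term $R^2y$.

We avoid such consequences by inverting the operator. The proof has three steps.
In \S\ref{sec:lin}, we consider Lie algebras with an invertible RB-operator and show that,
in the absence of torsion, their universal multiplication algebras embed into rings of
pseudodifferential operators, so they have no zero divisors.
In \S\ref{sec:emb}, we embed $\RB_\lambda\la X\ra$ into a completion of the free Lie algebra
with an invertible derivation~$D$, sending $R$ to $\lambda/(e^{\lambda D}-1)$.
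In \S\ref{sec:main}, we show that in this completion the leading terms of a principal ideal
are generated by the leading term of its generator.
The use of a domain in the last step follows J.~Labute's treatment of
one-relator Lie algebras~\cite{Labute}. For Theorem~2 we compare ranks of Jacobian matrices,
an idea which comes from~\cite{Rom}.

We do not settle the word problem for one-relator Lie RB-algebras or
the Freiheitssatz for associative RB-algebras without unit.

\section{Preliminaries}

\subsection{Invertible RB-operators}

Let $\Inv_\lambda$ be the variety of Lie algebras with a linear operator $D$ such that
$$
D[a,b] = [Da,b] + [a,Db] + \lambda[Da,Db]
$$
and both $D$ and $\sigma = 1+\lambda D$ are invertible; the inverses belong to the signature.
Then $\sigma$ is an automorphism, and $R=D^{-1}$ satisfies~\eqref{RB}.

We write $\Inv_\lambda\la X\ra$ for the free algebra. For $A\in\Inv_\lambda$, the algebra
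$A\la t\ra$ is obtained from~$A$ by adjoining a free generator~$t$; it has $A$ as a retract.
The defining identities are multilinear. Hence these algebras are graded by the degree in each
free generator, and a nonzero homogeneous element has nonzero full linearization.
The component of $A\la t\ra$ of degree one in~$t$ is denoted by $A\la t\ra_1$.

For $\lambda=0$, free algebras have one more grading, the {\it order}:
generators have order zero, $R$ raises the order by one, and $D$ lowers it by one.
We call an algebra {\it graded} if it has a $\mathbb Z$-grading in which $D$ has degree $-1$.

A space with an operator $D$ is {\it torsion-free} if it has no nonzero
finite-dimensional $D$-invariant subspace. A graded algebra with injective $D$ is torsion-free.

\subsection{Symmetric algebras}

Let $V$ be a space with an operator $D$ such that $\sigma=1+\lambda D$ is invertible.
Extend $\sigma$ to an automorphism $u\mapsto u^\sigma$ of the symmetric algebra $S=S(V)$
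and of its field of fractions~$K$. Extend $D$ to the map $u\mapsto u'$, which is
a derivation for $\lambda=0$ and equals $(u^\sigma-u)/\lambda$ otherwise.

{\bf Lemma 1}.
Let $V$ be torsion-free and $u\in K$. If $u'\in S$, then $u\in S$. If $u'=0$, then $u\in\Bbbk$.

{\sc Proof}.
First, $S^j(V)\subset V^{\otimes j}$ is torsion-free for $j\geq1$. Indeed, if $T$ is a
finite-dimensional invariant subspace of it, then the least $V_0\subset V$ with
$T\subset V_0\otimes V^{\otimes(j-1)}$ is finite-dimensional and invariant.
So a nonconstant polynomial lies in no finite-dimensional invariant subspace of~$S$,
and the second assertion follows from the first.

Suppose that an irreducible polynomial $q$ divides the reduced denominator of~$u$.
Let $\lambda=0$. Since $\deg q'\leq\deg q$ and $q'\notin\Bbbk q$, the polynomial $q$ does not
divide~$q'$. Therefore $u'$ has a pole along~$q$.
Let $\lambda\neq0$. The polynomials $q_j=\sigma^j(q)$ are pairwise nonproportional.
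Take the largest $j$ such that $u$ has a pole along~$q_j$.
Then $u^\sigma-u$ has a pole along $q_{j+1}$. In both cases $u'\notin S$. \hfill $\square$

\subsection{Pseudodifferential operators}

Let $A\in\Inv_\lambda$, and let $U=U(A)$ be the ordinary universal enveloping algebra of the
Lie algebra~$A$. Define $u^\sigma$ and $u'$ on $U$ as above. The symmetrization isomorphism
$S(A)\to U$ commutes with both maps.

Let $\Psi(A)=U((D^{-1}))$ be the ring of series $\sum_{j\leq j_0}u_jD^j$, $u_j\in U$,
with the commutation rule
\begin{equation}\label{comm}
Du = u^\sigma D + u'.
\end{equation}
It is a domain, since $U$ is a domain and $\sigma$ is an automorphism.
The elements $D$ and $1+\lambda D$ are invertible in it.
Thus the split null extension $A\ltimes\Psi(A)$, where $A$ and $D$ act on $\Psi(A)$
by left multiplication, belongs to $\Inv_\lambda$.
The homomorphism $A\la t\ra\to A\ltimes\Psi(A)$ which fixes $A$ and sends $t$ to~$1$
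restricts to a map
$$
\partial\colon A\la t\ra_1\to\Psi(A).
$$
Right multiplications in $\Psi(A)$ define endomorphisms of $A\ltimes\Psi(A)$, whence
\begin{equation}\label{chain}
\partial\big(g(h)\big) = \partial g\cdot\partial h, \quad g,h\in A\la t\ra_1,
\end{equation}
where $g(h)$ is the result of substituting $h$ for~$t$.

\section{Elements linear in one variable}\label{sec:lin}

{\bf Proposition 1}.
If $A\in\Inv_\lambda$ is torsion-free, then $\partial$ is injective.

{\sc Proof}.
Put $\mathcal D=U[D]$ if $\lambda=0$ and $\mathcal D=U[\sigma,\sigma^{-1}]$ otherwise.
This skew (Laurent) polynomial ring is a subring of $\Psi(A)$, and it acts on $A\la t\ra_1$,
with $A$ acting by the adjoint representation. Note that $\mathcal D=D\mathcal D+U$.

Identify $U$ with $S=S(A)$ by symmetrization. Choose a homogeneous complement $C$
of $S'=\{u'\mid u\in S\}$ in~$S$, and choose homogeneous bases of $C$ and of~$S$.
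By a {\it word of length} $k\geq1$ we mean an expression
$$
w = Rc_1Rc_2\ldots Rc_{k-1}Rv,
$$
where the $c_i$ lie in the basis of $C$ and $v$ lies in the basis of~$S$.

Let $M_k$ be the span of $\mathcal Dt$ and of all $uwt$, where $u\in U$ and $w$ is a word
of length at most~$k$. From~\eqref{comm} we obtain the operator identities
$$
DuR = u'R + u^\sigma, \quad
Ru'R = uR - Ru^\sigma, \quad
\sigma^{-1}R = R - \lambda\sigma^{-1}.
$$
Together with $\mathcal D=D\mathcal D+U$ and $S=C\oplus S'$, they show by induction on $k$
that $\mathcal DM_k\subset M_k$ and $RM_k\subset M_{k+1}$.
So $A\la t\ra_1$ is the union of the~$M_k$. It remains to prove that the words
are left linearly independent over $U$ in $\Psi(A)/\mathcal D$.

Given a nontrivial dependence, take its highest component with respect to the total
PBW degree of all factors from~$U$. We get a nontrivial dependence of the same form
in $S((D^{-1}))$. Hence, in $K((D^{-1}))$, there is a nontrivial relation
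\begin{equation}\label{dep}
\sum_w a_w w = L, \quad a_w\in K, \quad L\in\mathcal D_K,
\end{equation}
where $\mathcal D_K$ is defined like $\mathcal D$ with $K$ in place of~$U$.
We now argue as in the usual proof of the linear independence of iterated integrals,
see, e.g.,~\cite{DDMS}.

Choose~\eqref{dep} so that the greatest length $k$ of its words is minimal and, subject to this,
the number of words of length $k$ is minimal. We may assume that one word of length $k$
has coefficient~$1$. Multiply~\eqref{dep} by $D$ on the left. In the new relation,
a word $w$ of length $k$ has coefficient $a_w'$. If $k\geq2$, a word $w$ of length $k-1$
has coefficient
\begin{equation}\label{coef}
a_w' + \sum_c a_{Rcw}^\sigma\, c,
\end{equation}
where $c$ runs over the basis of~$C$. The new relation has fewer words of length~$k$,
so all its word coefficients vanish. By Lemma~1, $a_w\in\Bbbk$ for all words of length~$k$.

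Let $k\geq2$. Then some nonzero element of $C$ equals $-a_w'$ by~\eqref{coef}.
Lemma~1 gives $a_w\in S$, contrary to $C\cap S'=0$.

Let $k=1$. Then~\eqref{dep} reads $Ru=L$ with $0\neq u\in S$. So $D$ is invertible
in $\mathcal D_K$. This is false: the units of $K[D]$ lie in $K$,
and the units of $K[\sigma,\sigma^{-1}]$ are monomials. \hfill $\square$

{\bf Corollary 1}.
Let $A\in\Inv_0$ be graded and $0\neq\theta\in A\la t\ra_1$.
Then the endomorphism of $A\la t\ra$ which fixes $A$ and sends $t$ to $\theta$ is injective.

{\sc Proof}.
Let $g\neq0$ be homogeneous of degree $k\geq1$ in $t$, and let $\tilde g(t_1,\ldots,t_k)$ be its
full linearization. The linearization of $g(\theta)$ is $\tilde g(\theta(t_1),\ldots,\theta(t_k))$.
We make these substitutions one at a time. At the $i$-th step, the coefficient algebra
$A_i=A\la t_j\mid j\neq i\ra$ is graded, hence torsion-free, and $\theta(t_i)\neq0$
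in $A_i\la t_i\ra$. By Proposition~1 and~\eqref{chain}, the result of the step is nonzero,
since $\Psi(A_i)$ is a domain. \hfill $\square$

{\bf Corollary 2}.
The algebra $\Inv_\lambda\la X\ra$ is torsion-free.

{\sc Proof}.
We show by induction on $n$, for all $X$ at once, that the component of degree $n$
in the generators is torsion-free. Let $g\neq0$ have degree~$n$, and let $p(D)g=0$
for a nonzero polynomial~$p$. After linearization, $g$ is multilinear in $x_1,\ldots,x_{n-1},t$.
Let $A$ be the quotient of $\Inv_\lambda\la x_1,\ldots,x_{n-1}\ra$ by the components of degree
at least~$n$. It is torsion-free by induction, and $g\neq0$ in $A\la t\ra_1$ for degree reasons.
So $\partial g\neq0$ and $p(D)\,\partial g=0$ in the domain $\Psi(A)$, a contradiction.
\hfill $\square$

\section{Embedding of the free Lie RB-algebra}\label{sec:emb}

\subsection{Weight zero}

{\bf Lemma 2}.
A graded Lie algebra $A$ with an injective derivation $D$ embeds into a Lie algebra
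with a bijective derivation extending~$D$.

{\sc Proof}.
Let $a\in A$ be homogeneous and $a\notin D(A)$. On the free product of Lie algebras $A*\Bbbk t$
put $Dt=a$, and give $t$ the degree of $a$ plus one. We claim that $D$ stays injective.

Let $z\neq0$ and $Dz=0$, and let $z_k$ be the highest component of $z$ in~$t$. Then $k\geq1$.
The component of degree $k$ of $U(A*\Bbbk t)$ is
$$
U(A)\,t\,U(A)\ldots t\,U(A)\cong U(A)^{\otimes(k+1)}\cong S(A^{\oplus(k+1)}),
$$
and $z_k$ is annihilated by the derivation which $D$ induces on the last algebra.
By Lemma~1, $z_k=\alpha t^k$ with $0\neq\alpha\in\Bbbk$. As $z_k$ is a Lie element, $k=1$.
So $z=\alpha t+z_0$ with $z_0\in A$, and $\alpha a=-Dz_0$, a contradiction.

The lemma follows by transfinite iteration of this extension. \hfill $\square$

{\bf Lemma 3}.
The natural map $\RB_0\la X\ra\to\Inv_0\la X\ra$ is injective.

{\sc Proof}.
Put $L=\RB_0\la X\ra$. Let $B=\{\tilde a\mid a\in L\}$ be a copy of $L$ with the Lie bracket
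induced by $[Ra,b]+[a,Rb]$. Let $G=\Lie\la X\ra*B$, and let $\pi\colon G\to L$ be the Lie
homomorphism with $\pi(x)=x$ and $\pi(\tilde a)=Ra$.
The map $g\mapsto\widetilde{\pi(g)}$ is an RB-operator of weight zero on~$G$,
and $\pi$ is a homomorphism of RB-algebras. Since $L$ is free, $\pi$ has a section $L\to G$
which is a homomorphism of RB-algebras and fixes~$X$. It sends $Ra$ to $\tilde a$,
so it is surjective. Therefore $R$ is injective on $L$ and $L=\Lie\la X\ra*R(L)$.

Take new letters $x_j$ of order $-j$ for $x\in X$, $j\geq1$, and put $x_0=x$.
On the Lie algebra
$$
A=\Lie\la x_j\mid x\in X,\ j\geq0\ra*R(L)\supset L
$$
define a derivation by $Dx_j=x_{j+1}$ and $D(Ra)=a$; this is possible by~\eqref{RB}.
It is injective on $R(L)$. Let $z\notin R(L)$, and let $j$ be the largest index of the letters
occurring in~$z$. Take the component of $Dz$ which is linear in the letters of index $j+1$,
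and replace each $x_{j+1}$ by~$x_j$. The result is $\sum_k kz_k\neq0$, where $z_k$ is the
component of $z$ of degree $k$ in the letters of index~$j$. So $D$ is injective on~$A$.
By Lemma~2, $L$ embeds into an algebra from $\Inv_0$, and there $D^{-1}a=Ra$ for $a\in L$.
\hfill $\square$

\subsection{Arbitrary weight}

Let $F=\Inv_0\la X\ra$. Assign an integer to every generator. The {\it height} of a monomial
is its order plus the sum of the integers assigned to its letters.
Let $\widehat F$ be the algebra of series $\sum_{j\leq j_0}g_j$, where $g_j\in F$ is homogeneous
of height~$j$. The {\it leading term} of a nonzero series is its highest nonzero component,
and the height of the series is that of its leading term.

Since $D$ lowers the height, $e^{\lambda D}$ is an automorphism of $\widehat F$.
Hence $\widehat F$ belongs to $\Inv_\lambda$ with respect to the operator
$(e^{\lambda D}-1)/\lambda$, which is understood as $D$ for $\lambda=0$. Its inverse
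\begin{equation}\label{Bern}
R_\lambda=\frac{\lambda}{e^{\lambda D}-1}
 = D^{-1}-\frac{\lambda}{2}+\frac{\lambda^2}{12}D-\ldots
\end{equation}
is an RB-operator of weight~$\lambda$; this is the Euler---Maclaurin formula.
Let $g\mapsto\hat g$ be the homomorphism $\RB_\lambda\la X\ra\to(\widehat F,R_\lambda)$
which fixes~$X$.

{\bf Proposition 2}.
The map $g\mapsto\hat g$ is injective. Consequently,
$\RB_\lambda\la X\ra$ embeds into $\Inv_\lambda\la X\ra$.

{\sc Proof}.
Let $g\neq0$. Write $g$ as a linear combination of monomials so that the largest number $r$
of symbols $R$ in a monomial is as small as possible. Let $g_r$ be the part with exactly
$r$ such symbols.

Suppose that $g_r=0$ in $\RB_0\la X\ra$. Then, modulo the Lie identities, $g_r$ is a combination
of consequences of~\eqref{RB} of weight zero, each with $r$ symbols~$R$.
The corresponding consequences of weight $\lambda$ differ from them by terms with $r-1$
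symbols~$R$. Subtracting them from $g$, we contradict the choice of~$r$.

So $g_r\neq0$ in $F$ by Lemma~3. By~\eqref{Bern}, $\hat g$ equals $g_r$ plus terms of smaller
order, whence $\hat g\neq0$. Finally, the map $g\mapsto\hat g$ factors through
$\Inv_\lambda\la X\ra$. \hfill $\square$

\section{The Freiheitssatz for Lie RB-algebras}\label{sec:main}

\subsection{One relation}

Let $F=\Inv_0\la X\cup\{y\}\ra$. We call $q\in F\la s_1,s_2\ra$ {\it mixed} if it is a combination
of monomials each containing both $s_1$ and~$s_2$.

{\bf Lemma 4}.
Let $0\neq h\in F$ be homogeneous in the order and homogeneous of degree $d\geq1$ in~$y$.
If $Q\in F\la s\ra$ and $Q(0)=Q(h)=0$, then $Q=q(s,s-h)$ for a mixed~$q$.

{\sc Proof}.
Give $s$ the $y$-degree~$d$. We may assume that $Q$ is homogeneous in the $y$-degree;
this bounds the number of letters $s$ in its monomials.

The algebra $A=F/(h)$ is graded by the order. Let $\theta$ be the component of $h|_{y\to y+t}$
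which is linear in~$t$. It is nonzero in $F\la t\ra$, as $\theta(y)=d\,h$.
Its degree in $y$ is $d-1$, so it is also nonzero in $A\la t\ra=F\la t\ra/(h)$.

Let $Q\neq0$, and let $Q_k$, $k\geq1$, be the lowest component of $Q$ in~$s$. Apply to the equality
$Q(h)=0$ the homomorphism $F\to A\la t\ra$ with $x\mapsto x$ for $x\in X$ and $y\mapsto y+t$.
It sends $h$ to $\theta$ plus terms of higher degree in~$t$. Taking the component of degree $k$
in~$t$, we get $Q_k(\theta)=0$ in $A\la t\ra$. By Corollary~1, $Q_k=0$ in $A\la s\ra$.

Thus $Q_k$ lies in the ideal of $F\la s\ra$ generated by~$h$. This means that $Q_k=q_k(s,h)$,
where $q_k$ has degree $k$ in $s_1$ and degree one in~$s_2$. We may take $q_k$ such that
$q_k(s,s)$ has the same $y$-degree as~$Q$. The element
$$
Q+q_k(s,s-h) = (Q-Q_k)+q_k(s,s)
$$
also vanishes at $s=0$ and at $s=h$, and all its components have degree greater than $k$ in~$s$.
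After finitely many such steps we arrive at zero. \hfill $\square$

{\sc Proof of Theorem 1}.
Write $f=f_0+\ldots+f_d$, where $f_i$ has degree $i$ in~$y$, $d\geq1$, and $f_d\neq0$.
By Proposition~2, $\hat f_d\neq0$. Let $h$ be its component of the highest order.
Assign the integer $0$ to the letters of $X$ and an integer $N$ to~$y$.
For $N$ large enough, $h$ is the leading term of~$\hat f$.
Assign to the letters $s,s_1,s_2$ the height of~$h$.
The substitution $s\mapsto\hat f$ does not increase heights, so it defines a homomorphism
$\widehat{F\la s\ra}\to\widehat F$ which commutes with $D$ and~$R_\lambda$.

Let $g\neq0$ belong to the ideal generated by~$f$. Then $\hat g\neq0$, and
$$
\hat g=Q(\hat f)\quad\mbox{for some } Q\in\widehat{F\la s\ra}\mbox{ with } Q(0)=0.
$$
The height of $Q$ is not less than that of~$\hat g$. So we can choose $Q$ of minimal height.
Let $\bar Q$ be its leading term.

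Suppose that $\bar Q(h)=0$. By Lemma~4, $\bar Q=q(s,s-h)$ with $q$ mixed, and we may take $q$
homogeneous of the same height as~$\bar Q$. The series $q(s,s-\hat f)$ has leading term $\bar Q$
and vanishes both at $s=0$ and at $s=\hat f$. Subtracting it from $Q$, we contradict minimality.

Therefore $\bar Q(h)$ is the leading term of~$\hat g$. It lies in the ideal of $F$ generated by~$h$,
so it involves~$y$. Hence $g\notin\RB_\lambda\la X\ra$. \hfill $\square$

\subsection{Several relations}

We use the theorem of P.M.~Cohn~\cite{Cohn} that the universal enveloping algebra of any
Lie algebra over a field embeds into a skew field.

{\bf Lemma 5}.
Let $A\in\Inv_\lambda$. Suppose that a diagonal $k\times k$ matrix over $\Psi(A)$ with nonzero
diagonal entries is the product of a $k\times m$ matrix and an $m\times k$ matrix. Then $k\leq m$.

{\sc Proof}.
Let $\Psi_j$ consist of the series $\sum_{i\geq j}u_iD^{-i}$. After multiplying on both sides
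by a power of $D^{-1}$, we may assume that all entries lie in the ring~$\Psi_0$.
The quotient $\Psi_0/\Psi_N$ is a free left $U(A)$-module of rank~$N$.
Right multiplication by an element of $\Psi_j\setminus\Psi_{j+1}$ acts on it by a matrix in
echelon form. For $N\geq j$, this matrix has rank $N-j$ over a skew field containing $U(A)$.
Hence $kN-c\leq mN$ for all large~$N$, where $c$ does not depend on~$N$. \hfill $\square$

{\sc Proof of Theorem 2}.
Let $X$ be the set of generators, and let $f_1,\ldots,f_m$ be the relations.
Let $J$ be the ideal which they generate in $F=\Inv_\lambda\la X\ra$, and put $A=F/J$.
Choose a maximal subset $Y\subset X$ with $J\cap\Inv_\lambda\la Y\ra=0$.
By Proposition~2, it suffices to show that $|X\setminus Y|\leq m$.

For $g\in F$ and $x\in X$, let $\partial_xg\in\Psi(F)$ be the image under $\partial$
of the component of $g|_{x\to x+t}$ which is linear in~$t$. Let $\nabla g\in\Psi(A)^n$ be the image
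of the row $(\partial_xg)_{x\in X}$. The map $g\mapsto(g+J,\nabla g)$ is a homomorphism
$F\to A\ltimes\Psi(A)^n$. The left $\Psi(A)$-span of $\nabla f_1,\ldots,\nabla f_m$
is an ideal of the latter algebra. So it contains $\nabla g$ for all $g\in J$.

Let $y\in X\setminus Y$ and $F_y=\Inv_\lambda\la Y\cup\{y\}\ra$. Choose a nonzero
$g_y\in J\cap F_y$ of the least degree $d$ in~$y$. Then $d\geq1$.
Replacing $t$ by $y$ in the linear component of $g_y|_{y\to y+t}$, we see that this component
is nonzero. By Corollary~2 and Proposition~1, $\partial_yg_y\neq0$ in $\Psi(F_y)$.

The coefficients of this series lie in $U(F_y)$ and have degree less than $d$ in~$y$.
So they are combinations of ordered monomials in a homogeneous basis of the space
$V=\{g\in F_y\mid\deg_yg<d\}$. By the choice of~$d$, the space $V$ embeds into~$A$.
By the classical PBW theorem, these monomials remain linearly independent in $U(A)$.
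Thus the image of $\partial_yg_y$ in $\Psi(A)$ is nonzero.

Clearly, $\partial_zg_y=0$ for $z\notin Y\cup\{y\}$. So the rows $\nabla g_y$, restricted to the
columns from $X\setminus Y$, form a diagonal matrix with nonzero diagonal entries.
They are left combinations of $m$ rows. Lemma~5 gives $|X\setminus Y|\leq m$. \hfill $\square$

\section{Pre- and postalgebras}\label{sec:pre}

{\bf Corollary 3}.
Theorems~1 and~2 hold in the varieties of pre-Lie and postLie algebras.

{\sc Proof}.
By~\cite{GubKol2013}, every pre-Lie (postLie) algebra embeds into its universal enveloping
Lie RB-algebra of weight zero (weight one). For the free algebra on~$X$, this envelope is
$\RB_\lambda\la X\ra$ by the universal property. The embedding preserves the degree in each
generator, and it maps the ideal generated by given relations into the RB-ideal
generated by them. It remains to apply Theorems~1 and~2. \hfill $\square$

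The case of one pre-Lie relation is the theorem of D.~Kozybaev, L.~Makar-Limanov,
and U.~Umirbaev~\cite{KMU}.

{\bf Corollary 4}.
Theorems~1 and~2 hold for preassociative (postassociative) algebras whose defining relations
are pre-Lie (postLie) polynomials.

{\sc Proof}.
Such an algebra is the universal enveloping preassociative (postassociative) algebra
of the pre-Lie (postLie) algebra $C$ with the same presentation.
By the PBW theorem~\cite{GubPBW} in its functorial form~\cite{DotsTam,Dots},
this envelope is naturally isomorphic, as a vector space, to the value of a Schur functor on
the space~$C$. Hence the envelope of a subalgebra of $C$ embeds into the envelope of~$C$.
Apply this to the free subalgebra given by Corollary~3; its envelope is free. \hfill $\square$

The last three examples, all of weight zero, show the limits of Theorem~1.

{\bf Example 1}.
The free algebra of coefficients cannot be replaced by an arbitrary one.
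Consider the Lie RB-algebra with basis $a,c$, where $[c,a]=a$, $Ra=c$, and $Rc=0$.
If $Ry=a$ in some extension, then $0=[Rc,Ry]=R[c,a]=c$.
So this equation has no solution in any extension.

{\bf Example 2}.
The Freiheitssatz fails for associative RB-algebras with unit.
The relation $Ry=1$ gives $1=(Ry)^2=R(2y)=2$.

{\bf Example 3}.
It fails for commutative RB-algebras even without unit. The product $a*b=(Ra)b+a(Rb)$
is associative and commutative, and $R(a*b)=(Ra)(Rb)$. Impose the relation $x=x*x*y$
and put $e=x*y$. Then $e=e*e=2(Re)e$ and $(Re)^2=Re$. Multiplying the first equality by $Re$,
we get $(Re)e=0$. So $e=0$ and $x=x*e=0$.

\end{document}
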